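\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\hyp}{hyp}

\begin{document}

\title[The Hyperfinite Embedding is Elementary]{The Hyperfinite Embedding of the Fundamental Group of a Graph with Ends is Elementary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldbring and Sisto embedded the fundamental group of the end compactification of a locally finite graph in an ultraproduct of finitely generated free groups. We prove that their embedding is elementary, and that the same holds for every one-dimensional or planar continuum with non-abelian fundamental group. In particular, the fundamental groups of the Hawaiian earring, the Sierpi\'nski carpet and the Menger curve have the full first-order theory of a non-abelian free group. The embedding factors through an inverse limit of free groups. We show that the first map in this factorization is elementary and that the second, in general, is not.
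\end{abstract}

\maketitle

\section{Introduction}

A finite connected graph has a free fundamental group, and the first-order properties of free groups are well understood. Recall that a homomorphism $f:G\to H$ is an \emph{elementary embedding} if $G\models\phi(\bar g)\Leftrightarrow H\models\phi(f(\bar g))$ for every formula $\phi$ in the language of groups and every tuple $\bar g$ in $G$. In their solutions of Tarski's problem, Kharlampovich--Myasnikov \cite{KM} and Sela \cite{Se6} proved that a non-abelian free factor of a finitely generated free group is elementarily embedded.

Now let $\Gamma$ be a locally finite connected graph with basepoint $p$, and let $|\Gamma|$ be its end compactification. The group $\pi_1(|\Gamma|)$ was described by Diestel and Spr\"ussel \cite{DS}, and is usually not free. Let $\Gamma_n$ be the finite graph obtained by collapsing each component of the complement of the open ball $\mathring B(p,n)$, put $F_n=\pi_1(\Gamma_n)$, and let $\theta_n:\pi_1(|\Gamma|)\to F_n$ be the induced map. For $\nu\in\N^*\setminus\N$ we get a hyperfinite graph $\Gamma_{\hyp}=\Gamma_\nu$ and a homomorphism $\Theta=\theta_\nu$ to its internal fundamental group, which factors as
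$$\pi_1(|\Gamma|)\xrightarrow{\ \Psi\ }\varprojlim F_n\xrightarrow{\ \Phi\ }\pi_1(\Gamma_{\hyp}).$$
One may think of the last group as a non-principal ultraproduct of the $F_n$. The main theorem of Goldbring and Sisto \cite{GS} is that $\Theta$ is injective, that is, that it preserves quantifier-free formulas. They deduce that $\pi_1(|\Gamma|)$ has the universal theory of a free group.

The one-way infinite ladder shows two difficulties with allowing quantifiers. Here $F_n$ has a basis $e_1,\dots,e_n$, and the elements of $\pi_1(|\Gamma|)$ are infinite words in the $e_i$. First, $\Theta(e_1e_2\cdots)=e_1\cdots e_\nu$ has a last letter, which is not in the image of $\Theta$. We must show that no formula can pick out such an element. Second, there are words $y_i$ with $y_i=e_i^2y_{i+1}^2$ for all $i$, and a free factor containing $y_1$ must contain every $e_i$. So we cannot exhaust $\pi_1(|\Gamma|)$ by finitely generated free factors and quote \cite{KM,Se6}. Nevertheless, we prove

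\begin{thm}\label{main}
Let $\Gamma$ be a locally finite connected graph. For every formula $\phi(\bar x)$ and every tuple $\bar g$ in $\pi_1(|\Gamma|)$, the equivalence
$$\pi_1(|\Gamma|)\models\phi(\bar g)\iff F_n\models\phi(\theta_n(\bar g))$$
holds for all sufficiently large $n$. Hence $\Theta:\pi_1(|\Gamma|)\to\pi_1(\Gamma_{\hyp})$ is an \emph{elementary} embedding, for every infinite $\nu$. Moreover, $\Psi$ is an elementary embedding.
\end{thm}

In fact, the result is not special to graphs with ends.

\begin{thm}\label{continua}
Let $X$ be the limit of an inverse sequence of pointed spaces $X_n$, where either
\begin{enumerate}
\item[(a)] the $X_n$ are finite connected graphs, with arbitrary continuous pointed bonding maps, or
\item[(b)] the $X_n$ form a decreasing sequence of compact connected polyhedra in the plane.
\end{enumerate}
Suppose that $\pi_1(X)$ is non-abelian, and let $\theta_n:\pi_1(X)\to\pi_1(X_n)$ be the natural maps. For every $\phi$ and $\bar g$, the equivalence
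$$\pi_1(X)\models\phi(\bar g)\iff\pi_1(X_n)\models\phi(\theta_n(\bar g))$$
holds for all sufficiently large $n$. The natural maps from $\pi_1(X)$ to $\varprojlim\pi_1(X_n)$ and to any non-principal ultraproduct of the $\pi_1(X_n)$ are elementary embeddings.
\end{thm}

Every one-dimensional metric continuum arises as in (a), and every planar continuum as in (b). Abelian groups have to be excluded here, since a point is an inverse limit of circles. For sentences, our method needs no topology at all.

\begin{thm}\label{theory}
Every non-abelian subgroup of an inverse limit of free groups is elementarily equivalent to the free group of rank two. More generally, so is every non-abelian locally free group in which ascending chains of subgroups of bounded rank stabilize.
\end{thm}

This applies to $\pi_1(|\Gamma|)$ whenever it is non-abelian, and to the fundamental groups of the Hawaiian earring, the Sierpi\'nski carpet and the Menger curve. By \cite{Se8}, all of these groups are therefore stable.

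Let us compare this with earlier work. The injectivity of $\pi_1(X)\to\varprojlim\pi_1(X_n)$ is known in case (a) by \cite{CF,EK,CC} and in case (b) by \cite{FZ}, and we will use it. It implies that $\pi_1(X)$ is locally free. Since $\forall\exists$ sentences pass to directed unions, a non-abelian locally free group satisfies the $\forall\exists$ sentences true in non-abelian free groups \cite{GaSp}. We are not aware of an earlier determination of the full theory, even for the Hawaiian earring. For other work on infinitely generated models of the theory of free groups, see \cite{KN,MN}. Debruille \cite{De} studies the elementarity of different subgroups of ultrapowers, defined by growth conditions, and obtains it for positive formulas in torsion-free hyperbolic groups.

The proof has an algebraic half and a topological half. In Section \ref{logic} we show by a back-and-forth argument that the truth of $\phi(\bar g)$ depends only on the \emph{algebraic extensions} of $\gen{\bar g}$ whose rank is below a bound depending on $\phi$. The main outside ingredient is Jaikin-Zapirain's theorem on $L^2$-closed subgroups of free groups \cite{JZ}. In Section \ref{emb} we show that, for large $n$, all such extensions of $\theta_n\gen{\bar g}$ come from loops in $X$. The solution of Tarski's problem is needed only for groups of small rank, and the proof of Theorem \ref{main} does not use it. Applications are given in Section \ref{appl}.

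We caution that the topological half cannot be dispensed with. Although $\Psi$ and $\Phi\circ\Psi$ are elementary, $\Phi$ is not, unless $\pi_1(|\Gamma|)$ is finitely generated (Proposition \ref{phi}).

\section{Preliminaries on Locally Free Groups}

The \emph{rank} of a group is its least number of generators, and is $\infty$ if the group is not finitely generated. We often use the \emph{Hopf property}: a surjection between free groups of the same finite rank is an isomorphism.

\subsection{Algebraic extensions and cores}

Let $A\le B$ be finitely generated subgroups of a locally free group. Then $B$ is \emph{algebraic} over $A$ if no proper free factor of $B$ contains $A$. The notion goes back to Takahasi \cite{Ta}. The following facts are standard \cite{MVW}; they hold because a free factor meets any subgroup in a free factor of that subgroup.

\begin{fact}\label{algfacts}
Let $A,B,C$ be finitely generated subgroups of a locally free group.
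\begin{enumerate}
\item If $A\le C$, there is a smallest free factor $\alg_C(A)$ of $C$ containing $A$. It is algebraic over $A$ and contains every algebraic extension of $A$ in $C$.
\item If $C$ is algebraic over $B$ and $B$ is algebraic over $A$, then $C$ is algebraic over $A$.
\item If $B$ is algebraic over $A$ and $A\le C$, then $\gen{B,C}$ is algebraic over $C$.
\end{enumerate}
\end{fact}

Let $B$ be a subgroup of finite rank $c\ge1$ of the fundamental group of a finite graph. Its \emph{core} $Y_B$ is the union of the reduced loops at the basepoint in the covering space corresponding to $B$ \cite{St}. The \emph{branch points} of $Y_B$ are the basepoint and the vertices of valence at least $3$. They cut $Y_B$ into paths, which we call \emph{branches}. By Euler characteristic, there are at most $2c$ branch points and at most $3c$ branches. A reduced loop at the basepoint is a concatenation of whole branches.

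\begin{lemma}\label{peel}
Let $Y$ be a finite connected graph with edges $\tau_1,\dots,\tau_k$, and let $q:Y\to Z$ be a map to a connected graph taking vertices to vertices and edges to edge paths. Suppose that, for each $i$, some edge $z_i$ of $Z$ is crossed exactly once by $q(\tau_i)$ and is not crossed by $q(\tau_j)$ for $j<i$. Then $q$ maps $\pi_1(Y)$ isomorphically onto a free factor of $\pi_1(Z)$.
\end{lemma}

\begin{proof}
The $z_i$ are distinct. Form $Z'$ from $Z$ by replacing each $z_i$ with a new edge $z_i'$ joining the endpoints of $q(\tau_i)$. The map $Z'\to Z$ sending $z_i'$ to $q(\tau_i)$ induces an isomorphism of fundamental groupoids, since we can solve for $z_1,\dots,z_k$ in turn. Now $q$ factors through the map $Y\to Z'$ given by $\tau_i\mapsto z_i'$. This map identifies some vertices and then includes a subgraph, and each of these operations embeds the fundamental group as a free factor.
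\end{proof}

\subsection{Tame groups}

\begin{df}
A group is \emph{tame} if it is locally free and every ascending chain of subgroups of bounded finite rank stabilizes.
\end{df}

Subgroups of tame groups are tame. The next argument is classical; compare \cite{Ta,Hi}.

\begin{lemma}\label{invlim}
An inverse limit $\varprojlim F_i$ of free groups over a directed set is tame. Each of its finitely generated subgroups injects into $F_i$ for all large $i$.
\end{lemma}

\begin{proof}
Let $S$ be the union of an ascending chain of subgroups of rank at most $r$. Its image $S_i$ in $F_i$ is free, and abelianizing shows that $\rank S_i\le r$. The bonding maps between the $S_i$ are onto. So the ranks are eventually constant, and the bonding maps are then isomorphisms by the Hopf property. Thus $S\to S_i$ is an isomorphism for large $i$. In particular $S$ is free and finitely generated.
\end{proof}

A finitely generated subgroup $H$ of a tame group $G$ is \emph{strictly compressed} if every subgroup properly containing $H$ has larger rank. By the chain condition, every finitely generated subgroup lies in a strictly compressed subgroup of no larger rank. If $H$ is strictly compressed and $g\notin H$, then $\gen{H,g}=H*\gen g$ by the Hopf property. Hence $H\cap gHg^{-1}=1$, and no nontrivial power of $g$ lies in $H$.

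Let $F$ be a free group of finite rank. The ring $\Q F$ embeds in its Linnell division ring $\D$. The augmentation ideal $I$ is a free left $\Q F$-module, so it embeds in the $\D$-vector space $\D\otimes_{\Q F}I$. For $A\le F$, let $I_A$ be the kernel of $\Q F\to\Q[F/A]$, and let $V(A)$ be the $\D$-span of $I_A$ in $\D\otimes_{\Q F} I$. The left ideal $I_A$ is generated by the elements $a-1$, where $a$ runs over generators of $A$. Therefore
$$\dim V(A)\le\rank A,\qquad V(\gen{A,B})=V(A)+V(B),$$
and $I_B\subseteq I_A$ if and only if $B\le A$.

\begin{fact}[Jaikin-Zapirain {\cite[Corollaries 1.4 and 1.5]{JZ}}]\label{JZ}
Let $F$ be a free group of finite rank.
\begin{enumerate}
\item A strictly compressed subgroup $C\le F$ is $L^2$-closed, that is, $I\cap V(C)=I_C$.
\item Let $A\le F$ be finitely generated. If $H$ and $H'$ have the least possible rank among subgroups of $F$ containing $A$, then so does $\gen{H,H'}$.
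\end{enumerate}
\end{fact}

In particular, if $C$ is strictly compressed and $V(B)\subseteq V(C)$, then $B\le C$.

\begin{lemma}\label{subset}
Let $S$ be a subset of a tame group. If every finite subset of $S$ lies in a subgroup of rank at most $d$, then so does $S$.
\end{lemma}

\begin{proof}
Choose a finite $S_0\subseteq S$ for which the least rank $d_0$ of a subgroup containing $S_0$ is as large as possible. Let $H$ be maximal among the subgroups of rank $d_0$ containing $S_0$. Given $s\in S$, some subgroup $H'$ of rank $d_0$ contains $S_0\cup\{s\}$. The free group $\gen{H,H'}$ has rank $d_0$ by Fact \ref{JZ}(2), so $s\in H$.
\end{proof}

\subsection{Algebraic extensions of bounded rank}

\begin{lemma}\label{types}
Let $F$ be the fundamental group of a finite rose and let $C\ne1$ be strictly compressed in $F$. To every proper algebraic extension $D\le F$ of $C$ one can assign a nonempty set $S(D)$ of branches of $Y_C$ so that
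$$S(D)=S(D')\ \Longrightarrow\ V(D)\cap V(D')\supsetneq V(C).$$
\end{lemma}

\begin{proof}
Let $q:Y_C\to Y_D$ be the natural map. We claim that there is a nonempty set $S$ of branches such that every edge in $\bigcup S$ has the same image as some other edge in $\bigcup S$. Otherwise we could remove the branches one at a time, each containing an edge whose image is shared by no other edge still present. Numbering the branches in reverse order, Lemma \ref{peel} would make $C$ a free factor of $D$, a contradiction. Let $S(D)$ be such a set $S$.

Orient edges as in the rose, and let $\Sigma$ be the set of initial vertices of edges in $\bigcup S$, regarded as a subset of $F/C$. Distinct edges with the same image lie over the same edge of the rose, so their initial vertices are distinct and have the same image. Thus every nonempty fibre of $\Sigma\to F/D$ has at least two elements, and the kernel $W_D$ of $\Q\Sigma\to\Q[F/D]$ has dimension at least $|\Sigma|/2$.

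If $S(D')=S(D)$, then $W_D$ and $W_{D'}$ both lie in the hyperplane of $\Q\Sigma$ where the coefficients sum to zero. So they share a nonzero vector. A lift of this vector to $\Q F$ lies in $(I_D\cap I_{D'})\setminus I_C$, and is not in $V(C)$ by Fact \ref{JZ}(1).
\end{proof}

\begin{df}
Let $A\le C\le G$, with $A$ finitely generated and $G$ tame. We say that $C$ is \emph{$r$-full over $A$ in $G$} if $C$ contains every algebraic extension of $A$ in $G$ of rank at most $r$.
\end{df}

\begin{lemma}\label{full}
For every $r$ there is $u(r)\ge r$ with the following property. If $G$ is tame and $A\le G$ has rank at most $r$, then some algebraic extension of $A$ of rank at most $u(r)$ is $r$-full over $A$ in $G$.
\end{lemma}

\begin{proof}
We may assume $A\neq1$. Let $\mathcal B$ be the family of algebraic extensions of $A$ in $G$ of rank at most $r$. It is enough to find a subgroup $C$ of bounded rank containing all of them, since we can then pass to $\alg_C(A)$. By Lemma \ref{subset}, we may assume that $G$ is free of finite rank.

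Let $C\ge A$ be strictly compressed of rank $c$. For $B\in\mathcal B$ put
$$\delta_C(B)=\dim\bigl(V(\gen{B,C})/V(C)\bigr)\le r.$$
This vanishes exactly when $B\le C$. If $B\not\le C$, then $\gen{B,C}$ is a proper algebraic extension of $C$, and $S(\gen{B,C})$ takes one of at most $2^{3c}$ values. Choose one member of $\mathcal B$ for each value that occurs. The chosen groups and $C$ lie in a strictly compressed subgroup $C'$ of rank at most $c+2^{3c}r$. For every $B\in\mathcal B$ with $B\not\le C$, Lemma \ref{types} gives $V(\gen{B,C})\cap V(C')\supsetneq V(C)$, and therefore $\delta_{C'}(B)<\delta_C(B)$.

Start with $C$ of rank at most $r$ and repeat this step $r$ times. The resulting subgroup contains every member of $\mathcal B$, and its rank is bounded in terms of $r$.
\end{proof}

\section{First-Order Properties of Tame Groups}\label{logic}

\subsection{Generic elements}

A tame group of large rank contains elements which look like new basis elements to all subgroups of small rank. The use of long words for such a purpose goes back to Merzlyakov \cite{Me}, and our argument with branches is in the spirit of \cite{AO}.

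\begin{lemma}\label{generic}
Let $G$ be a tame group of rank greater than $d\ge1$, let $P\le G$ be finitely generated, and let $t\in\N$. There are nontrivial $k_1,\dots,k_t\in G$ such that every subgroup $B\le G$ of rank at most $d$ containing $P,k_1,\dots,k_t$ splits as
$$B=B'*\gen{k_1}*\cdots*\gen{k_t}\quad\text{with }P\le B'.$$
\end{lemma}

\begin{proof}
It suffices to treat $t=1$. We can then choose $k_i$ for the subgroup $\gen{P,k_1,\dots,k_{i-1}}$ and split off $k_t,\dots,k_1$ in turn.

{\bf The element.} By Lemma \ref{subset}, some finite subset of $G$ lies in no subgroup of rank at most $d$. Let $H$ be a strictly compressed subgroup containing this set and $P$, with basis $h_1,\dots,h_m$. By Lemma \ref{full}, there is a finitely generated subgroup $F$ which is $(m+d)$-full over $H$. Let $T$ be the Cayley tree of a basis of $F$, and let $\ell$ be the largest translation length of the $h_i$ on $T$. For a large integer $N$, put
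$$g_0=1,\qquad g_i=h_1^N\cdots h_i^N,\qquad k=g_m.$$
The elements $\tilde h_i=g_{i-1}h_ig_{i-1}^{-1}$ also form a basis of $H$. Let $L_i$ be the axis of $\tilde h_i$. For $f\in F$ we have
\begin{equation}\label{overlap}
\text{if $fL_i\cap L_j$ is longer than $2\ell$, then $i=j$ and $f\in\gen{\tilde h_i}$.}
\end{equation}
Indeed, $f\tilde h_if^{-1}$ and $\tilde h_j$ then commute, because $F$ acts freely. So $H\cap fHf^{-1}\ne1$, whence $f\in H$, and the conclusion follows in the free group $H$.

The points $g_{i-1}$ and $g_i$ are at a distance from $L_i$ that does not depend on $N$, and their projections to $L_i$ are at least $N$ apart. Together with \eqref{overlap}, this gives a constant $c$, independent of $N$, with two properties. The geodesic $[1,k]$ contains a segment of each $L_i$ of length at least $N-c$, and all but at most $c$ of its edges lie in $\bigcup_iL_i$.

{\bf A long branch.} Let $B$ have rank at most $d$ and contain $P$ and $k$. Passing to a free factor, we may assume that $B$ is algebraic over $\gen{P,k}$. Then $\gen{B,H}$ is algebraic over $H$ and has rank at most $m+d$, so $B\le F$.

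There is an $i$ with $B\cap\gen{\tilde h_i}=1$. Otherwise a strictly compressed subgroup of rank at most $d$ containing $B$ would contain every $\tilde h_i$, and hence $H$. For this $i$, distinct vertices of $L_i$ with the same image in $B\backslash T$ lie in distinct $\gen{\tilde h_i}$-orbits. So at most $2d\ell$ vertices of $L_i$ map to branch points of $Y_B$. Consequently $[1,k]\cap L_i$ contains a segment $\sigma$ which maps into the interior of a single branch $\tau$, and whose length tends to infinity with $N$, uniformly in $B$.

{\bf The splitting.} If $N$ is large, then $\tau$ is longer than every member of a fixed finite generating set of $P$, so the reduced loops of these generators do not cross $\tau$. Suppose that the reduced loop of $k$ crossed $\tau$ twice. Then $b\sigma\subseteq[1,k]$ for some $b\in B\setminus\{1\}$. For large $N$, the segment $b\sigma$ meets some $L_j$ in length greater than $2\ell$. By \eqref{overlap} we get $b\in\gen{\tilde h_i}$, contrary to the choice of $i$. So $k$ crosses $\tau$ exactly once, and we can take $B'=\pi_1(Y_B\setminus\mathring\tau)$.
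\end{proof}

\subsection{The comparison theorem}

Let $\bar a$ and $\bar a'$ be tuples in tame groups $G$ and $G'$. We write $(G,\bar a)\sim_r(G',\bar a')$ if there is an isomorphism $f:C\to C'$ with $f(\bar a)=\bar a'$, where $C$ is $r$-full over $\gen{\bar a}$ in $G$ and $C'$ is $r$-full over $\gen{\bar a'}$ in $G'$.

\begin{thm}\label{compare}
For every formula $\phi(\bar x)$ there is $r$ with the following property. If $G$ and $G'$ are tame groups of rank greater than $r$ and $(G,\bar a)\sim_r(G',\bar a')$, then
$$G\models\phi(\bar a)\iff G'\models\phi(\bar a').$$
\end{thm}

\begin{proof}
Any $r$ works for atomic formulas, and a value that works can be increased. So Boolean combinations cause no difficulty. By induction on $\phi$ and symmetry, it suffices to prove the following.

\smallskip
\noindent{\bf Claim:} For every $r>|\bar x|$ there is $s\ge r$ such that, if $G,G'$ have rank greater than $s$ and $(G,\bar a)\sim_s(G',\bar a')$, then for every $b\in G$ there is $b'\in G'$ with $(G,\bar ab)\sim_r(G',\bar a'b')$.
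\smallskip

Put $N=u(r)$ and define increasing sequences by
$$c_0=r,\qquad s_j=c_j+N+r,\qquad c_{j+1}=u(s_j).$$
We show that $s=s_{N+1}$ works. Let $f:C\to C'$ witness $\sim_s$, and put $A=\gen{\bar a}$. By Lemma \ref{full}, there is a subgroup $E$ of rank at most $N$ which is $r$-full over $\gen{\bar a,b}$ in $G$.

{\bf Separating an algebraic part and a free part.} Let $C_0=A$. For $0\le j\le N$, apply Lemma \ref{full} inside $C$ to get an algebraic extension $C_{j+1}$ of $A$, of rank at most $c_{j+1}$, which is $s_j$-full over $A$ in $C$. Since $s\ge s_j$, the group $C_{j+1}$ is $s_j$-full over $A$ in $G$, and $f(C_{j+1})$ is $s_j$-full over $f(A)$ in $G'$. For $0\le j\le N+1$ write
$$J_j=\gen{C_j,E}=P_j*K_j,\qquad\text{where }P_j=\alg_{J_j}(A).$$
We have $\rank P_j\le c_j+N$. So $C_j\le P_j\le C$ for all $j$, and $P_j\le C_{j+1}$ for $j\le N$. It follows that $J_{j+1}=\gen{P_{j+1},K_j}$, and hence that $\rank K_{j+1}\le\rank K_j$. As $\rank K_0\le\rank E\le N$, equality holds for some $j\le N$. Fix such a $j$. By the Hopf property,
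$$J:=J_{j+1}=P_{j+1}*K_j,\qquad\text{while }\bar a\text{ and }b\text{ lie in }P_j*K_j.$$
Since $J$ contains $E$, it is $r$-full over $\gen{\bar a,b}$ in $G$. Also $\rank J\le s-r$.

{\bf Copying the free part.} Apply Lemma \ref{generic} in $G'$ with $d=s$, $P=f(P_{j+1})$ and $t=\rank K_j$. Let $K'=\gen{k_1,\dots,k_t}$ and $J'=\gen{f(P_{j+1}),K'}$. As $\rank J'\le s-r$, the lemma shows that $K'$ is free of rank $t$ and that $J'=f(P_{j+1})*K'$. So $f|_{P_{j+1}}$ extends to an isomorphism $J\to J'$ taking $K_j$ to $K'$. Let $b'\in f(P_j)*K'$ be the image of $b$.

{\bf Fullness of the copy.} Let $B\le G'$ be an algebraic extension of $\gen{\bar a',b'}$ of rank at most $r$. It remains to show that $B\le J'$. Since $\gen{B,J'}$ has rank at most $s$, it splits as $B'*K'$ with $f(P_{j+1})\le B'$. Put
$$B^+=\gen{B,f(P_j),K'},\qquad Q=B^+\cap B'.$$
By the Kurosh subgroup theorem, $Q*K'$ is a free factor of $B^+$. It contains $f(P_j)*K'$, over which $B^+$ is algebraic by Fact \ref{algfacts}(3). Hence $B^+=Q*K'$, and $Q$ is algebraic over $f(P_j)$. Thus $Q$ is algebraic over $f(A)$, and
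$$\rank Q=\rank B^+-t\le r+\rank P_j\le s_j.$$
Therefore $Q\le f(C_{j+1})\le f(P_{j+1})$, and $B\le Q*K'\le J'$.
\end{proof}

\begin{cor}\label{nonab}
Theorem \ref{compare} remains true if ``of rank greater than $r$'' is replaced by ``non-abelian''.
\end{cor}

\begin{proof}
If $G$ is finitely generated, replace it by its free product with a free group of rank $r$. This is an elementary extension by \cite{KM,Se6}, and by Fact \ref{algfacts}(1) it creates no new algebraic extensions of subgroups of $G$. Do the same with $G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theory}]
The trivial subgroup has no proper algebraic extension, so any two tame groups, with the empty tuple, are $\sim_r$-related for all $r$. Now use Corollary \ref{nonab} and Lemma \ref{invlim}.
\end{proof}

\section{Elementarity of the Embedding}\label{emb}

In this section $X=\varprojlim X_n$ is as in (a) or (b) of Theorem \ref{continua}, and we put $G=\pi_1(X)$ and $F_n=\pi_1(X_n)$. We write $\theta_n:X\to X_n$ and $\rho^n_m:X_n\to X_m$ for the projections and the bonding maps, and also for the homomorphisms they induce.

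\begin{fact}[\cite{EK} for (a), \cite{FZ} for (b)]
The natural map $\Psi:G\to\varprojlim F_n$ is injective.
\end{fact}

By Lemma \ref{invlim}, $G$ is tame, and $\theta_n$ is injective on any given finitely generated subgroup of $G$ for all large $n$.

\subsection{Maps to graphs of bounded rank}

A continuous map on a metric space is an \emph{$\epsilon$-map} if any two points with the same image are at distance less than $\epsilon$.

\begin{lemma}\label{eps}
Let $\Lambda$ be a finite connected graph with any compatible metric, and let $d\in\N$. There is $\epsilon>0$ such that every $\epsilon$-map $q:\Lambda\to Z$ to a connected locally finite graph with $\rank\pi_1(Z)\le d$ takes $\pi_1(\Lambda)$ isomorphically onto a free factor of $\pi_1(Z)$.
\end{lemma}

\begin{proof}
In the interior of each edge choose $d+1$ disjoint closed arcs. Divide each chosen arc $\sigma$ into three consecutive closed subarcs $\sigma^-,\sigma^0,\sigma^+$. Let $\epsilon$ be smaller than the distance between any two chosen arcs, between any $\sigma^-$ and $\sigma^+$, and between any $\sigma^0$ and $\Lambda\setminus\sigma$.

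The sets $q(\sigma)$ are disjoint, and they are finite connected subgraphs of a subdivision of $Z$. At most $d$ of them contain a circle. So each edge of $\Lambda$ contains an arc $\sigma$ for which $q(\sigma)$ is a tree. In this tree, $q(\sigma^-)$ and $q(\sigma^+)$ are disjoint subtrees. The open segment joining them lies in $q(\sigma^0)$, so it misses $q(\Lambda\setminus\sigma)$. Homotope $q|_\sigma$ inside $q(\sigma)$, fixing its endpoints, to a geodesic. The segment is now crossed exactly once by the edge containing $\sigma$, and is avoided by all other edges. Do this for every edge. After subdividing $Z$ and straightening the images of the edges to edge paths, Lemma \ref{peel} applies.
\end{proof}

\begin{lemma}\label{carry}
Let $h:Y\to Z$ be a continuous map from a metric space to a graph, and let $\gamma_1,\dots,\gamma_k$ be loops at $y\in Y$. There is a finite connected graph $\Lambda\subseteq Y$ containing $y$ such that $h_*\pi_1(\Lambda,y)$ contains the class of every $h\circ\gamma_i$.
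\end{lemma}

\begin{proof}
Cut the loops into finitely many paths, each lying in a set $O=h^{-1}(U)$ with $U$ open and simply connected. We start with $\Lambda=\{y\}$ and treat these paths in order. Given such a path $\gamma$ starting in $\Lambda$, it suffices to enlarge $\Lambda$ so that the endpoints of $\gamma$ are joined by a path in $\Lambda\cap O$.

We may assume that the endpoints are distinct and that $\gamma$ is an arc. The components of $\Lambda\cap O$ are path-connected, and are open and closed in $\Lambda\cap O$. By compactness, $\gamma$ meets only finitely many of them. Travel inside the first component to the last point of $\gamma$ in it, follow $\gamma$ until it ends or meets $\Lambda$ again, and repeat. No component is visited twice. So we add to $\Lambda$ finitely many arcs, whose interiors are disjoint from $\Lambda$ and from each other.
\end{proof}

\begin{lemma}\label{rigid}
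Assume case (a). Let $B\le G$ be finitely generated and let $d\in\N$. There is $m$ such that $\theta_m$ is injective on $B$ and the following holds for all $n\ge m$. If
$$\theta_n(B)\le J\le F_n,\qquad\rank J\le d,\qquad\rho^n_m(J)=\theta_m(B),$$
then $\theta_n(B)$ is a free factor of $J$.
\end{lemma}

\begin{proof}
Let $\tilde X_n\to X_n$ be the pointed cover corresponding to $\theta_n(B)$. The bonding maps lift to these covers. Let $\tilde X$ be the inverse limit, with a compatible metric. Loops representing elements of $B$ lift to loops in $\tilde X$. Choose $m_0$ so that $\theta_{m_0}$ is injective on $B$. Then $\pi_1(\tilde X_n)\to\pi_1(\tilde X_{m_0})$ is an isomorphism for $n\ge m_0$. By Lemma \ref{carry}, there is a finite connected pointed graph $\Lambda\subseteq\tilde X$ such that $\pi_1(\Lambda)\to\pi_1(\tilde X_n)$ is onto for $n=m_0$, and hence for all $n\geq m_0$.

Take $\epsilon$ from Lemma \ref{eps}. Since $\Lambda$ is compact, the projection $\Lambda\to\tilde X_m$ is an $\epsilon$-map for some $m\ge m_0$. Given $n$ and $J$ as in the statement, let $Z\to X_n$ be the cover corresponding to $J$. By the hypotheses on $J$, the projection factors as
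$$\Lambda\to\tilde X_n\to Z\to\tilde X_m.$$
So $\Lambda\to Z$ is an $\epsilon$-map. The image of $\pi_1(\Lambda)$ in $\pi_1(Z)=J$ is $\theta_n(B)$, which is therefore a free factor.
\end{proof}

\subsection{The Main Theorem}

\begin{prop}\label{lift}
Let $A\le G$ be finitely generated and let $C$ be $r$-full over $A$ in $G$. Then $\theta_n(C)$ is $r$-full over $\theta_n(A)$ in $F_n$ for all large $n$.
\end{prop}

\begin{proof}
Suppose that, for infinitely many $n$, there is an algebraic extension $B_n\le F_n$ of $\theta_n(A)$ of rank at most $r$ with $B_n\not\le\theta_n(C)$. Let $\alpha:[0,1]\to X$ be a concatenation of loops representing generators of $A$. Write $\alpha[v,w]$ for its subpath from time $v$ to time $w$, linearly parameterized, where $v\ge w$ is allowed. We first treat case (a).

{\bf Boundedly many pieces.} The loop $\theta_n\circ\alpha$ lifts to the cover of $X_n$ corresponding to $B_n$. In this cover, consider the union of the reduced loops of the generators of $\theta_n(A)$. Its fundamental group is a free factor of $B_n$ containing $\theta_n(A)$, so this union is the whole core $Y_{B_n}$. Thus each branch is crossed by one of these reduced loops. A path in a tree visits every point of the geodesic between its endpoints. Applying this in the universal cover, we see that each branch is homotopic, relative to its endpoints, to a subpath of the lift of $\theta_n\circ\alpha$.

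A spanning tree of $Y_{B_n}$ gives a basis of $B_n$ whose members each consist of at most $\ell=6r$ branches. Padding with constant paths, we find that $B_n$ is generated by $r$ loops of the form
\begin{equation}\label{pieces}
\theta_n(\alpha[v_1,w_1])\cdot\theta_n(\alpha[v_2,w_2])\cdots\theta_n(\alpha[v_\ell,w_\ell]).
\end{equation}

{\bf Passing to the limit.} Restrict $n$ to a subsequence along which all $2\ell r$ parameters converge. Fix $m$. For $n\ge m$, the images in $X_m$ of the pieces in \eqref{pieces} fit together to form based loops, so by continuity the same is true for the limiting parameters. As this holds for every $m$, the limiting subpaths of $\alpha$ fit together in $X$. They form based loops $\beta_1,\dots,\beta_r$. Put
$$B=\gen{A,[\beta_1],\dots,[\beta_r]}\le G.$$
For fixed $m$, the images in $X_m$ of the loops \eqref{pieces} converge uniformly to the loops $\theta_m\circ\beta_i$, and so are eventually homotopic to them. Since also $\theta_m(A)\le\rho^n_m(B_n)$, we get
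\begin{equation}\label{sameimage}
\rho^n_m(B_n)=\theta_m(B)\quad\text{for all large $n$ in the subsequence.}
\end{equation}

{\bf Recovering $B_n$.} Take $m$ from Lemma \ref{rigid} for $B$ and $d=r+\rank B$, and take $n\ge m$ satisfying \eqref{sameimage}. Then $\theta_n(B)$ is a free factor of $J=\gen{B_n,\theta_n(B)}$. But $J$ is algebraic over $\theta_n(B)$ by Fact \ref{algfacts}(3). Hence $B_n\le\theta_n(B)$. As $\rho^n_m$ is injective on $\theta_n(B)$, equation \eqref{sameimage} gives $B_n=\theta_n(B)$. So $\theta_n$ is an isomorphism $B\to B_n$, and $B$ is an algebraic extension of $A$ of rank at most $r$. Therefore $B\le C$ and $B_n\le\theta_n(C)$, a contradiction.

{\bf The planar case.} In case (b), form $X_n'$ from $X_n$ by collapsing each component of its intersection with each vertical line. Cutting along the vertical lines through the vertices of a triangulation shows that $X_n'$ is a finite graph. The quotient map $X_n\to X_n'$ is piecewise linear and its fibres are points or segments, so it is a homotopy equivalence. The inclusions induce bonding maps between the $X_n'$, and we get a map $q:X\to X'=\varprojlim X_n'$. Since $\Psi$ factors through $q_*$, we may regard $G$ as a subgroup of $\pi_1(X')$.

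Now run the argument above in $X'$ with the loop $q\circ\alpha$. Two points of $X$ with the same image under $q$ are joined by a vertical segment lying in every $X_n$. This segment lies in $X$, and $q$ is constant on it. Inserting such segments between the limiting subpaths of $\alpha$, and at the basepoint, shows that each $[\beta_i]$ belongs to $G$. So $B\le G$, and we reach the same contradiction.
\end{proof}

\begin{cor}\label{related}
For every tuple $\bar g$ in $G$ and every $r$, we have $(G,\bar g)\sim_r(F_n,\theta_n(\bar g))$ for all large $n$, and $(G,\bar g)\sim_r(\varprojlim F_n,\Psi(\bar g))$.
\end{cor}

\begin{proof}
By Lemma \ref{full}, some finitely generated $C$ is $r$-full over $A=\gen{\bar g}$ in $G$. For large $n$, the map $\theta_n|_C$ is injective, and by Proposition \ref{lift} it witnesses the first assertion.

For the second, regard $G$ as a subgroup of $\varprojlim F_n$, and let $B\le\varprojlim F_n$ be an algebraic extension of $A$ of rank at most $r$. For large $n$, the projection to $F_n$ is injective on $\gen{B,C}$. The image of $B$ is then algebraic over $\theta_n(A)$, so it lies in $\theta_n(C)$. Hence $B\le C$, and $C$ is $r$-full over $A$ in $\varprojlim F_n$.
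\end{proof}

\begin{proof}[Proof of Theorem \ref{continua}]
Since $G$ is non-abelian, so are $\varprojlim F_n$ and, for large $n$, the groups $F_n$. Combine Corollaries \ref{related} and \ref{nonab}. The statement about ultraproducts follows from \L o\'s's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The collapsing maps $|\Gamma|\to\Gamma_n$ are continuous \cite[Lemma 3.1]{GS}, are onto, and together separate points. By compactness $|\Gamma|=\varprojlim\Gamma_n$, so we are in case (a). Each $\theta_n:G\to F_n$ is onto, because the collapsed sets are connected.

If the ranks of the $F_n$ are bounded, then by the Hopf property $\Psi$ and all but finitely many $\theta_n$ are isomorphisms, and the claimed equivalence is trivial. Otherwise the ranks tend to infinity, and $G$ and $\varprojlim F_n$ have infinite rank. The equivalence and the elementarity of $\Psi$ then follow from Corollary \ref{related} and Theorem \ref{compare}. In both cases, transfer gives the equivalence for $n=\nu$, so $\Theta$ is elementary.
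\end{proof}

\subsection{The map $\Phi$}

We now show that Theorem \ref{main} fails if $\pi_1(|\Gamma|)$ is replaced by the whole inverse limit. Let $w(y,z)=y^2zy^{-1}z^{-1}$, and consider the formula
$$\psi(x):\quad\exists y\,\exists z\ \bigl(x=w(y,z)\wedge yz\ne zy\bigr).$$

\begin{prop}\label{phi}
Suppose that $\pi_1(|\Gamma|)$ is not finitely generated. There is $g\in\varprojlim F_n$ such that $\psi(g)$ fails in $\varprojlim F_n$, while $\psi(\Phi(g))$ holds in $\pi_1(\Gamma_{\hyp})$.
\end{prop}

\begin{proof}
The maps $F_{n+1}\to F_n$ are onto, and infinitely many of them have nontrivial kernel. Start with a basis element $g_{n_0}$ of some $F_{n_0}\ne1$. Given $g_n$, choose a lift $y_{n+1}\in F_{n+1}$ and an element $z_{n+1}$ of the kernel, nontrivial if possible, and put $g_{n+1}=w(y_{n+1},z_{n+1})$. Since $w(y,1)=y$, this defines an element $g$ of the inverse limit. No $g_n$ with $n\ge n_0$ is a proper power. If $z_{n+1}\ne1$, then it does not commute with $y_{n+1}$, as they have no nontrivial common power. If $z_{n+1}=1$, then the bonding map is an isomorphism. So $F_n\models\psi(g_n)$ for all large $n$, and $\psi(\Phi(g))$ holds by transfer.

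Suppose that $g=w(y',z')$ in $\varprojlim F_n$, where $y'$ and $z'$ do not commute. Choose $n>n_0$ such that $z_n\ne1$ and the images of $y'$ and $z'$ in $F_{n-1}$ do not commute. In $F_n$, put
$$C=\gen{g_n},\qquad D=\gen{y_n,z_n},\qquad D'=\gen{y_n',z_n'}.$$
The word $w$ is not a proper power, and it is not primitive because $\gen{y,z\mid w}$ is the Baumslag--Solitar group $BS(1,2)$. So $D$ and $D'$ are proper algebraic extensions of the strictly compressed subgroup $C$.

We claim that $D$ and $D'$ lie in a common subgroup $H$ of rank two; this fact is due to Louder and Wilton \cite{LW}. After a conjugation, $Y_C$ has a single branch. Lemma \ref{types} then gives $\dim(V(D)\cap V(D'))\ge2$, so $V(D)=V(D')$. Hence a strictly compressed subgroup $H\ge D$ of rank two also contains $D'$.

The image of $H$ in $F_{n-1}$ is non-abelian, so $H\to F_{n-1}$ is injective by the Hopf property. But this map kills $z_n$, a contradiction.
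\end{proof}

\section{Applications}\label{appl}

\subsection{Inclusions}

An inclusion of locally finite connected graphs induces an injection between the fundamental groups of their end compactifications \cite{DS,GS}. More is true.

\begin{prop}
Let $\Gamma^1$ be a connected subgraph of a locally finite connected graph $\Gamma^2$. If $\pi_1(|\Gamma^1|)$ is non-abelian, then $\pi_1(|\Gamma^1|)\to\pi_1(|\Gamma^2|)$ is an elementary embedding. The same holds for $\pi_1(X')\to\pi_1(X)$ if $X'$ is a subcontinuum of a one-dimensional metric continuum $X$ and $\pi_1(X')$ is non-abelian.
\end{prop}

\begin{proof}
Let $p$ be a vertex of $\Gamma^1$, and form $\Delta_n$ from $\Gamma^1$ by collapsing each component of $\Gamma^1\setminus\mathring B_{\Gamma^2}(p,n)$. As before, $|\Gamma^1|=\varprojlim\Delta_n$. The map $\Delta_n\to\Gamma^2_n$ is injective on edges, so by Lemma \ref{peel} it embeds $\pi_1(\Delta_n)$ as a free factor. For large $n$ this factor is non-abelian, hence elementary by \cite{KM,Se6}. Now apply Theorem \ref{continua} to both inverse sequences. For the second statement, write $X=\varprojlim X_n$ as in (a) and argue in the same way with the subgraphs $\Delta_n=\theta_n(X')$.
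\end{proof}

\subsection{Homology}

Goldbring and Sisto prove that a certain loop is not null-homologous by showing that its image under $\Theta$ has infinite commutator length \cite[Section 5.2]{GS}. Theorem \ref{main} shows at once that this test detects every such loop.

\begin{prop}
A based loop $\alpha$ in $|\Gamma|$ is null-homologous if and only if $\Theta([\alpha])$ has finite commutator length. In that case $[\alpha]$ and $\Theta([\alpha])$ have the same commutator length.
\end{prop}

\begin{proof}
The loop is null-homologous exactly when $[\alpha]$ is a product of $k$ commutators for some $k\in\N$. For each $k$, this is a first-order property of $[\alpha]$.
\end{proof}

\end{document}
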